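\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}

\title{Stationary states of the diffusion-dominated\\ Keller-Segel system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Carrillo and Sugiyama. For $N\ge3$, $m>2-\frac2N$ and any mass, the degenerate Keller-Segel system has exactly one stationary state up to translations. This state is radially decreasing and compactly supported, and its translates are the global minimizers of the free energy. With the enclosed mass as independent variable, existence and compact support follow from one global contraction, and radial minimality and uniqueness from one use of H\"older's inequality. The radial symmetry of arbitrary stationary states is proved rather than quoted, by a balance of forces on the chords of the level sets.
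\end{abstract}

\section{Introduction}

This note concerns the equilibria of the Keller-Segel model with porous medium diffusion,
\begin{equation}\tag{KS}
\rho_t=\nabla\cdot\big(\nabla\rho^m-\rho\nabla c\big),\qquad -\Delta c=\rho,\qquad x\in\R^N,\ t>0,
\end{equation}
for $N\ge3$ and $m>2-\frac2N$. The chemoattractant is the Newtonian potential $c=\Gamma*\rho$ of the cell density, where
$$
\Gamma(x)=\frac1{(N-2)\,\omega_{N-1}|x|^{N-2}},\qquad \omega_{N-1}=|S^{N-1}|.
$$
Formally, (KS) is the gradient flow at fixed mass of the free energy
$$
E[\rho]=\frac1{m-1}\int_{\R^N}\rho^m\,dx-D[\rho],\qquad
D[\rho]=\frac12\iint\Gamma(x-y)\rho(x)\rho(y)\,dx\,dy .
$$
The two terms scale alike when $m=2-\frac2N$, and there is then a critical mass \cite{BCL}. Below this exponent solutions can blow up, while above it diffusion dominates and solutions are global \cite{Su}.

The stationary states are also the polytropic stars of astrophysics \cite{Chandra}, and much is known about them in the diffusion-dominated range. Minimizers were obtained by compactness methods in \cite{AB,Lions}. Uniqueness among radial states is treated in \cite{LY,KY,CCH,DYY}; see \cite{Chen} for a recent account of the classical arguments. Radial symmetry was proved by moving planes for compactly supported states in three dimensions \cite{St}, and by continuous Steiner symmetrization in general \cite{CHVY}. Using the last result, Carrillo and Sugiyama \cite{CS} gave the complete description that we reprove here. It refers to the following class of solutions.

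\begin{defn}\label{def}
A nonnegative $U\in L^1\cap L^\infty(\R^N)$, with potential $V=\Gamma*U$, is a \emph{stationary solution} of (KS) if $U^m\in H^1_{loc}(\R^N)$, $\nabla V\in L^1_{loc}(\R^N)$ and, as distributions on $\R^N$,
\begin{equation}\label{steady}
\nabla U^m=U\nabla V .
\end{equation}
\end{defn}

The arXiv version of \cite{CS} has a minus sign in \eqref{steady}. This is a misprint: both (KS) and statement (iv) below require the sign used here. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $B_R=\{|x|<R\}$, and
$$
\Y_M=\{U\in L^1\cap L^m(\R^N):\ U\ge0,\ \|U\|_1=M\}.
$$

\begin{thm}[\cite{CS}]\label{main}
Let $N\ge3$, $m>2-\frac2N$ and $M>0$. There are $U_M\in\Y_M$ and $0<R_M<\infty$ such that, with $V_M=\Gamma*U_M$, the following hold.
\begin{enumerate}
\item[(i)] $U_M$ is radially decreasing with support $\overline{B_{R_M}}$. The global minimizers of $E$ in $\Y_M$ are exactly the translates of $U_M$. In particular, $U_M$ is the only one with zero center of mass.
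\item[(ii)] $U_M$ is a stationary solution, and \eqref{steady} holds classically. Moreover $U_M\in C_0(\R^N)\cap C^1(B_{R_M})$, $U_M^{m-1}\in W^{1,\infty}(\R^N)\cap W^{2,p}(B_{R_M})$ for $1<p<\infty$, and $V_M\in C^2\cap L^p(\R^N)$ for $\frac N{N-2}<p\le\infty$.
\item[(iii)] For each $\delta>0$, $U_M^{m-1+\delta}$ belongs to $C^1(\R^N)$ and its gradient vanishes on $\partial B_{R_M}$.
\item[(iv)] Everywhere in $\R^N$,
$$
\frac m{m-1}U_M^{m-1}=\left(V_M+\frac1M\int_{\R^N}\Big(\frac m{m-1}U_M^{m-1}-V_M\Big)U_M\,dx\right)_+ .
$$
\item[(v)] Every stationary solution of mass $M$ is a translate of $U_M$.
\end{enumerate}
\end{thm}

The proof consists of three short arguments. We indicate what each one replaces and where its ideas come from.

\begin{itemize}
\item[(I)] \emph{Existence and compact support} (Lemma \ref{lem:exist}). The unknown is the volume of the ball that holds a given mass. The equilibrium condition is then a fixed point equation for an order-preserving map, homogeneous of degree $(2-\frac2N)/m<1$. Such a map is a contraction, and its fixed point has the prescribed mass and a finite radius by construction. This replaces the local ODE theory, the phase plane analysis and the rescaling in \cite{CS}. The mass variable is classical in the theory of stars, and the contraction principle is due to Thompson \cite{Th}; see also \cite{Bu}. We have not seen the two combined for this problem.

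\item[(II)] \emph{Minimality and radial uniqueness} (Lemma \ref{lem:min}). Calvez, Carrillo and Hoffmann \cite{CCH} showed, by radial transport and Jensen's inequality, that every radial stationary state is a minimizer. Our lemma is the Newtonian case of their result, and their idea takes only a few lines in the mass variable. They take existence from the variational theory. Combined with (I), the lemma makes that theory unnecessary: we need no minimizing sequence, Hardy-Littlewood-Sobolev inequality, Euler-Lagrange equation or $L^\infty$ bootstrap.

\item[(III)] \emph{Radial symmetry} (Proposition \ref{prop:sym}). This is the hardest part of (v), and \cite{CS,CCH,DYY} all quote it from \cite{CHVY}. There one deforms the density by a continuous Steiner symmetrization, slowed down near the free boundary, and compares two estimates of the energy along the deformation. Here nothing is deformed. The total force along each chord of a level set vanishes, while parallel chords pull their midpoints together, so all midpoints are aligned. The resulting identity \eqref{balance} is an infinitesimal version of the argument of \cite{CHVY}, and the attraction of two intervals goes back to the sliding argument of \cite{BLL}. Related first variation formulas, and an arctangent weight, appear in \cite{DV}. Guo, Hu, Peng and Yuan \cite{GHPY} recently proved symmetry for the critical Lane-Emden system by a closely related comparison of superlevel intervals and their midpoints. We claim no priority for that device.
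\end{itemize}

Besides Banach's fixed point theorem, we use three textbook facts.
\begin{itemize}
\item[(A)] \emph{Newtonian potentials.} Let $0\le U\in L^1\cap L^\infty(\R^N)$ and $V=\Gamma*U$. Splitting the kernel at $|x|=1$ and using Young's inequality shows that $|\nabla\Gamma|*U$ is bounded and that $V\in L^p$ for $\frac N{N-2}<p\le\infty$. Moreover $V\in C^1(\R^N)$ with $\nabla V=\nabla\Gamma*U$, and $V\in C^2(\R^N)$ if $U$ is H\"older continuous with compact support \cite[Lemmas 4.1, 4.2]{GT}.
\item[(B)] \emph{Newton's theorem} \cite[Theorem 9.7]{LL}. The mean of $y\mapsto|x-y|^{2-N}$ over $\partial B_r$ is $\max\{|x|,r\}^{2-N}$.
\item[(C)] \emph{The Riesz-Lieb inequality} \cite[Theorems 3.7, 3.9]{LL}. Let $U^\#$ be the symmetric decreasing rearrangement of $0\le U\in L^1(\R^N)$. Then $D[U]\le D[U^\#]$. If $D[U]=D[U^\#]<\infty$, then $U$ is a translate of $U^\#$.
\end{itemize}

Section \ref{sec:LE} constructs $U_M$. Section \ref{sec:min} shows that it minimizes the free energy, proves the symmetry of stationary solutions, and deduces Theorem \ref{main}.

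\section{Lane-Emden equation in the mass variable}\label{sec:LE}

Throughout, we set
$$
\gamma=1-\frac2N\in(0,1),\qquad \kappa=N^{-2}|B_1|^{-2/N}.
$$
The hypothesis on $m$ then reads $m>1+\gamma$. In terms of the volume $v=|B_{|x|}|$, the kernel is $\Gamma(x)=\frac\kappa\gamma v^{-\gamma}$.

Let $\Y_M^\#$ be the set of radially decreasing $U\in\Y_M$, meaning that $U(x)=u(v)$ with $u$ nonincreasing on $(0,\infty)$. For such $U$ put
$$
Q(v)=\int_0^vu(z)\,dz,\qquad L=|\{U>0\}|\in(0,\infty].
$$
On $(0,L)$ the function $u$ is locally bounded above and away from zero, so $Q:(0,L)\to(0,M)$ is a locally bi-Lipschitz bijection. We call its inverse $w$ the \emph{volume function} of $U$. Thus $w(s)$ is the volume of the centered ball that contains mass $s$. It determines $U$, and
$$
w'(s)=\frac1{u(w(s))}\quad\text{a.e.},\qquad w(s)=\int_0^sw'(t)\,dt .
$$
By (B) and Tonelli's theorem, $(\Gamma*U)(x)=\Phi(v)$, where
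\begin{equation}\label{pot}
\Phi(v)=\frac\kappa\gamma\int_0^\infty\max\{v,z\}^{-\gamma}u(z)\,dz=\kappa\int_v^\infty Q(z)z^{-1-\gamma}\,dz .
\end{equation}
Hence $D[U]=\frac\kappa{2\gamma}\iint\max\{v,z\}^{-\gamma}u(v)u(z)\,dv\,dz=\frac\kappa\gamma\int_0^\infty v^{-\gamma}Qu\,dv$. The substitution $s=Q(v)$, $ds=u\,dv$, gives
\begin{equation}\label{energy}
\|U\|_m^m=\int_0^Mw'(s)^{1-m}\,ds,\qquad D[U]=\frac\kappa\gamma\int_0^Ms\,w(s)^{-\gamma}\,ds .
\end{equation}
If $U^m\in C^1(\R^N)$ and \eqref{steady} holds, then \eqref{pot} yields
\begin{equation}\label{radial}
(u^m)'=u\,\Phi'=-\kappa\,u\,Q\,v^{-1-\gamma}.
\end{equation}
Integrating from $w(s)$ to infinity, where $u$ vanishes, and making the same substitution, we get
\begin{equation}\label{LE}
w'(s)^{-m}=\kappa\int_s^Mt\,w(t)^{-1-\gamma}\,dt,\qquad 0<s<M .
\end{equation}
This is the Lane-Emden equation in the mass variable: the pressure $U^m$ supports the weight of the outer layers. We solve it directly.

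\begin{lemma}\label{lem:exist}
Let $m>1+\gamma$ and $M>0$. Then \eqref{LE} has a solution $w\in C([0,M])\cap C^1([0,M))$ with $w(0)=0$ and $w'>0$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of continuous $w:(0,M]\to(0,\infty)$ for which $\log(w(s)/s)$ is bounded, with the metric $d(w_1,w_2)=\sup|\log(w_1/w_2)|$. It is isometric to the space of bounded continuous functions on $(0,M]$, hence complete. Define
$$
Tw(s)=\int_0^s\left(\kappa\int_r^Mt\,w(t)^{-1-\gamma}\,dt\right)^{-1/m}dr .
$$
For $w\in\mathcal X$ the inner integrand lies between two positive multiples of $t^{-\gamma}$. As $0<\gamma<1$, the bracket lies between $C^{-1}(M-r)$ and $C$ for some $C=C(w)$. As $m>1$, the function $(M-r)^{-1/m}$ is integrable on $(0,M)$. Therefore $Tw(s)$ lies between two positive multiples of $s$, and $Tw\in\mathcal X$.

If $w_1\le\theta w_2$ for a constant $\theta>0$, then $Tw_1\le\theta^{(1+\gamma)/m}\,Tw_2$. Consequently
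$$
d(Tw_1,Tw_2)\le\frac{1+\gamma}m\,d(w_1,w_2),
$$
and $T$ is a contraction. Its fixed point is the required solution.
\end{proof}

\begin{cor}\label{cor:profile}
There is a continuous $U_M\in\Y_M^\#$, positive exactly on a ball $B_{R_M}$ of finite radius, whose volume function solves \eqref{LE}. For some constant $\hat C$ it satisfies
\begin{equation}\label{obstacle}
\frac m{m-1}U_M^{m-1}=(V_M+\hat C)_+\qquad\text{in }\R^N .
\end{equation}
\end{cor}

\begin{proof}
Take $w$ from Lemma \ref{lem:exist} and define $R_M$ by $|B_{R_M}|=L:=w(M)<\infty$. Let $u=(w^{-1})'$ on $[0,L)$, let $u=0$ on $[L,\infty)$, and put $U_M(x)=u(|B_{|x|}|)$. By \eqref{LE}, $1/w'$ decreases continuously to $0$ on $[0,M)$, so $u$ is continuous and nonincreasing. Since $Q=w^{-1}$ on $[0,L]$, the density $U_M$ has mass $M$ and volume function $w$.

Putting $s=Q(v)$ in \eqref{LE} and differentiating gives \eqref{radial} on $(0,L)$. We divide by $u>0$ and integrate from $v$ to $L$ to find
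$$
\frac m{m-1}u(v)^{m-1}=\Phi(v)-\Phi(L),\qquad 0\le v\le L .
$$
Since $\Phi$ is decreasing, \eqref{obstacle} holds with $\hat C=-\Phi(L)$.
\end{proof}

\section{Global minimizers and stationary solutions}\label{sec:min}

\subsection{The sharp lower bound for the free energy}

We first show that a solution of \eqref{LE} has less energy than any other radially decreasing density. Neither density is assumed to be bounded or compactly supported.

\begin{lemma}\label{lem:min}
Let $m>1+\gamma$, and suppose that the volume function $w_0$ of $U_0\in\Y_M^\#$ solves \eqref{LE}. Then every $U\in\Y_M^\#$ satisfies $D[U]<\infty$ and $E[U]\ge E[U_0]$, with equality only if $U=U_0$.
\end{lemma}

\begin{proof}
Let $w$ be the volume function of $U$. On $(0,M)$ put
$$
\lambda=\frac{w_0}w,\qquad d\nu=\kappa\,t\,w_0(t)^{-\gamma}\,dt .
$$
H\"older's inequality, applied to $w_0(t)=\int_0^tw_0'(w')^{-\frac{m-1}m}\cdot(w')^{\frac{m-1}m}\,ds$, gives
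$$
w_0(t)^m\,w(t)^{1-m}\le\int_0^t(w_0')^m(w')^{1-m}\,ds .
$$
We multiply by $\kappa\,t\,w_0(t)^{-1-\gamma}$, integrate in $t$ and exchange the integrals:
\begin{equation}\label{holder}
\int\lambda^{m-1}\,d\nu\le\int_0^Mw'(s)^{1-m}\left[w_0'(s)^m\,\kappa\int_s^Mt\,w_0(t)^{-1-\gamma}\,dt\right]ds=\|U\|_m^m .
\end{equation}
The last equality is \eqref{energy}, because the square bracket equals $1$ by \eqref{LE}. For $U=U_0$ every step is an equality, so $\nu$ has the finite total mass $\|U_0\|_m^m$.

By \eqref{energy} we also have $D[U]=\frac1\gamma\int\lambda^\gamma\,d\nu$, which is finite since $\lambda^\gamma\le1+\lambda^{m-1}$. Therefore
$$
E[U]\ge\int f(\lambda)\,d\nu,\qquad E[U_0]=\int f(1)\,d\nu,\qquad\text{where }\ f(\lambda)=\frac{\lambda^{m-1}}{m-1}-\frac{\lambda^\gamma}\gamma .
$$
Since $\lambda f'(\lambda)=\lambda^{m-1}-\lambda^\gamma$ and $m-1>\gamma$, the function $f$ has a strict global minimum at $\lambda=1$. Thus $E[U]\ge E[U_0]$, and equality forces $w=w_0$, that is, $U=U_0$.
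\end{proof}

\begin{cor}\label{cor:min}
The global minimizers of $E$ in $\Y_M$ are exactly the translates of $U_M$.
\end{cor}

\begin{proof}
Let $U\in\Y_M$. Rearrangement preserves $L^p$ norms, so (C) and Lemma \ref{lem:min} give $E[U]\ge E[U^\#]\ge E[U_M]$, with all terms finite. If $E[U]=E[U_M]$, then $U^\#=U_M$ by the lemma, and $U$ is a translate of $U^\#$ by (C). Conversely, $E$ is invariant under translations.
\end{proof}

\subsection{Radial symmetry of stationary solutions}

The next lemma says that two parallel segments pull their midpoints together.

\begin{lemma}\label{lem:two}
Let $k\in C^1(\R)$ be even and strictly decreasing on $[0,\infty)$. Let $I,J$ be nonempty bounded open intervals with midpoints $\mu_I,\mu_J$. Then $\int_I\int_Jk'(x-y)\,dy\,dx$ has the same sign as $\mu_J-\mu_I$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the half-lengths of $I$ and $J$, and put $g(z)=\int_{z-b}^{z+b}k$. The derivative $g'(z)=k(z+b)-k(z-b)$ has the sign of $-z$, because $|z+b|-|z-b|$ has the sign of $z$. So $g$ is again even and strictly decreasing on $[0,\infty)$. With $z=\mu_I-\mu_J$, the double integral equals
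$$
\int_Ig'(x-\mu_J)\,dx=g(z+a)-g(z-a),
$$
which has the sign of $-z$ for the same reason.
\end{proof}

\begin{prop}\label{prop:sym}
Let $U\not\equiv0$ be a stationary solution. Then $U^m\in C^1(\R^N)$, and a translate of $U$ is radially decreasing.
\end{prop}

\begin{proof}
{\it Step 1: The force along each chord vanishes.} By (A) and \eqref{steady}, $\nabla U^m$ is bounded. Thus $U$ has a uniformly continuous representative, which tends to $0$ at infinity because it is integrable. Now $U\nabla V$ is continuous, so $U^m\in C^1(\R^N)$. Dividing \eqref{steady} by $U$, we see that $\frac m{m-1}U^{m-1}-V$ is locally constant on $\{U>0\}$.

Write $x=(x_1,x')$. For $(x',h)\in Z:=\R^{N-1}\times(0,\infty)$, the set $\{x_1:U(x_1,x')>h\}$ is bounded and open. Let $\mathcal C(x',h)$ be the family of its component intervals, which we call \emph{chords}. We have $U>0$ on the closure of a chord and $U=h$ at both ends. Hence $V$ takes the same value at both ends, that is,
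\begin{equation}\label{chord}
\int_I\partial_1V(x_1,x')\,dx_1=0\qquad\text{for all }I\in\mathcal C(x',h).
\end{equation}

{\it Step 2: All chords have the same midpoint.} Let
$$
\Omega=\{(x,h)\in\R^N\times\R:\ 0<h<U(x)\}.
$$
For $X=(x,h)\in\Omega$, let $\mu(X)$ be the midpoint of the chord in $\mathcal C(x',h)$ that contains $x_1$. Since $\Omega$ is open, the two endpoints of this chord are semicontinuous functions of $X$, so $\mu$ is measurable. The function $\phi=\arctan\mu$ is bounded, and it is constant along each chord. By \eqref{chord} and Fubini's theorem, $\int_\Omega\phi(X)\,\partial_1V(x)\,dX=0$.

We insert $\partial_1V(x)=\int_\Omega\partial_1\Gamma(x-y)\,dY$, where $Y=(y,\ell)$. The resulting double integral converges absolutely, because $U$ is integrable and $|\nabla\Gamma|*U$ is bounded. Since $\partial_1\Gamma$ is odd, exchanging $X$ and $Y$ gives
$$
\int_\Omega\int_\Omega\big(\phi(X)-\phi(Y)\big)\,\partial_1\Gamma(x-y)\,dY\,dX=0 .
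$$
Integrating first in $x_1$ and $y_1$, we obtain
\begin{equation}\label{balance}
\int_Z\int_Z\sum_{\substack{I\in\mathcal C(x',h)\\ J\in\mathcal C(y',\ell)}}\big(\arctan\mu_I-\arctan\mu_J\big)\,F_{IJ}\ dy'\,d\ell\,dx'\,dh=0,
\end{equation}
where $F_{IJ}=\int_I\int_J\partial_1\Gamma(x_1-y_1,x'-y')\,dy_1\,dx_1$.

For $x'\ne y'$, Lemma \ref{lem:two} applies to $k=\Gamma(\cdot,x'-y')$. It shows that every term in \eqref{balance} is nonpositive, and negative unless $\mu_I=\mu_J$. Hence $\mu(X)=\mu(Y)$ for a.e.\ $(X,Y)\in\Omega\times\Omega$, so $\mu$ is a.e.\ equal to a constant $\mu_0$.

Disjoint intervals cannot share a midpoint. So for a.e.\ $(x',h)$, the set $\{x_1:U(x_1,x')>h\}$ is either empty or a single interval centered at $\mu_0$. Since $U=\int_0^\infty\chi_{\{U>h\}}\,dh$, it follows that $U(x_1,x')$ is a nonincreasing function of $|x_1-\mu_0|$ for a.e.\ $x'$, and by continuity for every $x'$.

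{\it Step 3: A common center.} The direction of the first axis was arbitrary. Thus each unit vector $e$ is normal to a hyperplane $H_e$ such that $U$ is symmetric about $H_e$ and does not increase as one moves away from $H_e$ in the directions $\pm e$. The nonempty bounded open set $\{U>\frac12\|U\|_\infty\}$ is symmetric about every $H_e$, so its barycenter lies on every $H_e$. We move this point to the origin. Then $U$ is invariant under all reflections that fix the origin, hence radial, and it is nonincreasing along rays.
\end{proof}

\noindent{\bf Remark.} Proposition \ref{prop:sym} uses only $m>1$. The support of $U$ may a priori be unbounded or disconnected, and $\frac m{m-1}U^{m-1}-V$ may take different values on different components of $\{U>0\}$. This causes no difficulty, because each chord stays within one component.

\subsection{Regularity and uniqueness: Proof of Theorem \ref{main}}

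Take $U_M$ and $R_M$ from Corollary \ref{cor:profile}. Statement (i) follows from that corollary and Corollary \ref{cor:min}.

We turn to (ii) and (iii). By (A), $V_M$ is bounded and Lipschitz, and it lies in the stated $L^p$ spaces. By \eqref{obstacle}, $U_M^{m-1}\in W^{1,\infty}(\R^N)$. Hence $U_M$ is H\"older continuous with compact support, and (A) gives $V_M\in C^2(\R^N)$. On $B_{R_M}$ the function $U_M^{m-1}$ is positive and equals $\frac{m-1}m(V_M+\hat C)$. Therefore $U_M\in C^2(B_{R_M})$ and $U_M^{m-1}\in W^{2,\infty}(B_{R_M})$, which is more than (ii) requires. For $\delta>0$ the map $t\mapsto t_+^{1+\delta/(m-1)}$ is $C^1$ on $\R$. So \eqref{obstacle} and the chain rule give $U_M^{m-1+\delta}\in C^1(\R^N)$, with
$$
\nabla U_M^{m-1+\delta}=\frac{m-1+\delta}m\,U_M^\delta\,\nabla V_M\qquad\text{in }\R^N .
$$
This proves (iii). The case $\delta=1$ is \eqref{steady} in the classical sense, which completes (ii).

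For (iv), note that $\frac m{m-1}U_M^{m-1}-V_M=\hat C$ wherever $U_M>0$. Integrating against $U_M/M$ identifies $\hat C$ with the constant in (iv), so (iv) is \eqref{obstacle}.

Finally, let $\tilde U$ be a stationary solution of mass $M$. By Proposition \ref{prop:sym}, $\tilde U^m\in C^1(\R^N)$, and after a translation $\tilde U\in\Y_M^\#$. As shown at the start of Section \ref{sec:LE}, its volume function then solves \eqref{LE}. By Lemma \ref{lem:min}, each of $\tilde U$ and $U_M$ is the unique minimizer of $E$ in $\Y_M^\#$. Hence $\tilde U=U_M$, which proves (v). \qed

\end{document}
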